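\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{\large\bf A short proof of the necessary and sufficient conditions
for the fractional Gagliardo-Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hajaiej, Molinet, Ozawa and Wang determined the indices for which
$$
\|u\|_{\dot B^s_{p,q}}\lesssim
\|u\|_{\dot B^{s_0}_{p_0,q_0}}^{1-\theta}\|u\|_{\dot B^{s_1}_{p_1,q_1}}^{\theta}.
$$
We give a short, self-contained proof of their theorem for all exponents in
$(0,\infty]$. Sufficiency follows from one estimate for a dyadic block. All the
necessary conditions follow from one family of test functions, whose norms are
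computed exactly. The same tools give the Triebel-Lizorkin version. We also
correct the statement at the endpoints $\theta=0,1$.
\end{abstract}

\section{Introduction}

The inequalities of Gagliardo \cite{Ga} and Nirenberg \cite{Ni} bound an
intermediate derivative of a function by a product of powers of two other norms.
Many fractional and refined forms of the Gagliardo-Nirenberg (GN) inequality are
known, see for instance \cite{BM,MO,Oru,Tr14}. Hajaiej, Molinet, Ozawa and Wang
\cite{HMOW} found necessary and sufficient conditions for its validity in
homogeneous Besov and Triebel-Lizorkin spaces. Our purpose is to give a simpler
proof of their characterization.

We write $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\mathbb R^n)$, and
$a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $n$ and the fixed
exponents. A factor raised to the power $0$ is read as $1$. Fix a smooth function
$\psi$ with $\psi(\xi)=1$ for $|\xi|\leq 5/4$ and $\psi(\xi)=0$ for
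$|\xi|\geq 3/2$, and put
$$
\varphi_j(\xi)=\psi(2^{-j}\xi)-\psi(2^{1-j}\xi),\qquad
\triangle_j=\mathscr F^{-1}\varphi_j\mathscr F,\qquad j\in\mathbb Z .
$$
Then
\begin{align}\label{plateau}
\varphi_j=1\ \mbox{ and }\ \varphi_k=0\ \ (k\neq j)\quad\mbox{on}\quad
\{\tfrac34\,2^j\leq|\xi|\leq\tfrac54\,2^j\}.
\end{align}
For $s\in\mathbb R$ and $0<p,q\leq\infty$, the spaces $\dot B^s_{p,q}$ and (when
$p<\infty$) $\dot F^s_{p,q}$ consist of the tempered distributions, modulo
polynomials, for which
$$
\|u\|_{\dot B^s_{p,q}}=\big\|\,(2^{js}\|\triangle_ju\|_p)_j\,\big\|_{\ell^q},
\qquad
\|u\|_{\dot F^s_{p,q}}=\big\|\,\|(2^{js}\triangle_ju)_j\|_{\ell^q}\big\|_p
$$
are finite, respectively. Other dyadic partitions of unity give equivalent
quasi-norms \cite[Chapter 5]{Tr}. For $0\leq t\leq1$ we set
\begin{gather*}
s_t=(1-t)s_0+ts_1,\qquad
\frac1{p_t}=\frac{1-t}{p_0}+\frac t{p_1},\qquad
\frac1{q_t}=\frac{1-t}{q_0}+\frac t{q_1},\\
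\alpha=s-\frac np,\qquad \alpha_t=s_t-\frac n{p_t}.
\end{gather*}

\begin{thm}\label{B}
Let $0<p,p_0,p_1,q,q_0,q_1\leq\infty$, $s,s_0,s_1\in\mathbb R$ and
$0\leq\theta\leq1$. The inequality
\begin{align}\label{GNB}
\|u\|_{\dot B^s_{p,q}}\lesssim
\|u\|_{\dot B^{s_0}_{p_0,q_0}}^{1-\theta}\|u\|_{\dot B^{s_1}_{p_1,q_1}}^{\theta}
\end{align}
holds on $\dot B^{s_0}_{p_0,q_0}\cap\dot B^{s_1}_{p_1,q_1}$ if and only if
\begin{align}\label{basic}
\alpha=\alpha_\theta,\qquad s\leq s_\theta,
\end{align}
and at least one of the following is true:
\begin{itemize}
\item[\rm(A)] $1/q\leq1/q_\theta$;
\item[\rm(B)] $0<\theta<1$, $\alpha_0\neq\alpha_1$, and either $s<s_\theta$ or
$p_0=p_1$.
\end{itemize}
\end{thm}

For $0<\theta<1$ this is \cite[Theorem 1.2]{HMOW}. Indeed, under \eqref{basic}
the condition $\alpha_0\neq\alpha_1$ is equivalent to $\alpha_0\neq\alpha$, and
for $p_0=p_1$ it is equivalent to $s_0\neq s_1$. For $\theta\in\{0,1\}$ the
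conditions printed there must be amended as above. For example, they admit
$\theta=0$, $p=p_0=p_1$, $s=s_0\neq s_1$, $q<q_0$, in which case \eqref{GNB} is
the false estimate $\|u\|_{\dot B^s_{p,q}}\lesssim\|u\|_{\dot B^s_{p,q_0}}$.

If $q<\infty=q_0=q_1$, then (A) is impossible. So Theorem \ref{B} contains the
main result of \cite{HMOW}, Theorem 1.3 there:

\begin{thm}\label{B1}
Let $0<q<\infty$, $0<p,p_0,p_1\leq\infty$, $s,s_0,s_1\in\mathbb R$ and
$0<\theta<1$. Then
$$
\|u\|_{\dot B^s_{p,q}}\lesssim
\|u\|_{\dot B^{s_0}_{p_0,\infty}}^{1-\theta}\|u\|_{\dot B^{s_1}_{p_1,\infty}}^{\theta}
$$
holds if and only if $\alpha=\alpha_\theta$, $\alpha_0\neq\alpha_1$,
$s\leq s_\theta$, and $p_0=p_1$ in case $s=s_\theta$.
\end{thm}

The Triebel-Lizorkin counterpart is as follows. For $0<\theta<1$ and
$q<\infty=q_0=q_1$ it is \cite[Theorem 1.4]{HMOW}.

\begin{thm}\label{F}
Let the indices be as in Theorem \ref{B}, with $p,p_0,p_1<\infty$. The inequality
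\begin{align}\label{GNF}
\|u\|_{\dot F^s_{p,q}}\lesssim
\|u\|_{\dot F^{s_0}_{p_0,q_0}}^{1-\theta}\|u\|_{\dot F^{s_1}_{p_1,q_1}}^{\theta}
\end{align}
holds on $\dot F^{s_0}_{p_0,q_0}\cap\dot F^{s_1}_{p_1,q_1}$ if and only if
\eqref{basic} holds together with {\rm(A)} or
\begin{itemize}
\item[\rm(C)] $s<s_\theta$, or else $0<\theta<1$ and $s_0\neq s_1$.
\end{itemize}
\end{thm}

Let us compare our argument with the earlier ones. In \cite{HMOW}, sufficiency in
Theorem \ref{B1} is first proved for $p\geq\max(p_0,p_1)$, by expanding the norm
into a multiple sum over ordered frequencies and absorbing a term. The other case
is reduced to this one through the spaces $\dot B^{s\pm\varepsilon}_{p,\infty}$
and a perturbation of $\theta$. Chikami \cite{Chi} and Wang, Wei and Ye \cite{WWY}
obtain sufficient conditions by separating low and high frequencies. Byeon, Kim
and Oh \cite{BKO} treat Lorentz-type spaces with exponents at least $1$, case by
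case, using embedding theorems and real interpolation. The shortest related
argument we know is that of Chen \cite[Proposition 2.1]{Chen}, for Riesz
potentials and exponents at least $1$. It applies the H\"older and Bernstein
inequalities to each block and sums a geometric series, with separate
computations for $p\geq\max(p_0,p_1)$ and $p<\max(p_0,p_1)$.

We borrow the perturbation of $\theta$ from \cite{HMOW}, but apply it directly to
a single block. The resulting estimate \eqref{block} gives all of the sufficiency:
we use it at $t=\theta$ under (A), and at $t=\theta\pm\varepsilon$ under (B). The
position of $p$ relative to $p_0,p_1$ plays no role, and no intermediate space or
embedding theorem is needed.

For necessity, several families of examples are used in \cite{HMOW}. We keep one
of them, a sum of modulated bumps of width $2^{\lambda j}$, which appears there
with $\lambda\geq0$ and $j>0$. Once $\lambda$ and $j$ may have either sign, it
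makes all the others unnecessary. When (B) fails, the points $(n/p,s)$ and
$(n/p_i,s_i)$ that enter \eqref{GNB} lie on a line, and $-\lambda$ is chosen to be
its slope. This also repairs the case $\lambda<0$ in \cite{HMOW}, where sums of
dilates of one function are used. For such sums the $j$-th terms of the two norms
on the right differ by a factor $2^{j(\alpha_1-\alpha_0)}$, so they can be
balanced only if $\lambda=-1$.

The theorems are proved in Section 2. Section 3 records their consequences for
Riesz potential spaces and nonhomogeneous spaces.

\section{Proofs of the GN inequalities}

Fix a Schwartz function $h$ with $h(0)=1$ and
${\rm supp}\,\widehat h\subset\{|\xi|\leq1/4\}$. We need two classical lemmas,
and we include their proofs so that nothing is left to citation. The first is the
Bernstein-Nikol'skii inequality, cf.\ \cite[Section 1.3.2]{Tr}. The second is a
form of the summation lemma used by Oru \cite{Oru}; see \cite{BM} and also
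\cite[Proposition 2.22]{BCD}.

\begin{lem}\label{bern}
If $0<r\leq p\leq\infty$, $f\in\mathscr S'$ and
${\rm supp}\,\widehat f\subset\{|\xi|\leq2^{j+1}\}$, then
$\|f\|_p\lesssim2^{jn(1/r-1/p)}\|f\|_r$.
\end{lem}

\noindent{\bf Proof.} By dilation and H\"older's inequality we may take $j=0$ and
$r<p=\infty$. For $0<\varepsilon\leq1$, the function $g=f\,h(\varepsilon\,\cdot)$
is Schwartz and has spectrum in $\{|\xi|\leq3\}$. Hence $g=K*g$ for a fixed
Schwartz function $K$, and
$$
\|g\|_\infty\lesssim\|g\|_{r+1}\leq\|g\|_r^{r/(r+1)}\|g\|_\infty^{1/(r+1)}.
$$
Thus $\|g\|_\infty\lesssim\|g\|_r\lesssim\|f\|_r$. Let $\varepsilon\to0$.
\hfill$\Box$

\begin{lem}\label{sum}
Let $a,b>0$ and $0<q\leq\infty$. If $0\leq c_j\leq\min(2^{aj}X,\,2^{-bj}Y)$ for
all $j\in\mathbb Z$, then $\|(c_j)\|_{\ell^q}\lesssim X^{b/(a+b)}Y^{a/(a+b)}$.
\end{lem}

\noindent{\bf Proof.} We may assume $X,Y>0$. Choose $k\in\mathbb R$ with
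$2^{ak}X=2^{-bk}Y$. The common value is $Z=X^{b/(a+b)}Y^{a/(a+b)}$, and
$c_j\leq2^{-\min(a,b)|j-k|}Z$. Now sum the geometric series. \hfill$\Box$

\medskip

Under $\alpha=\alpha_\theta$ we have $s_\theta-s=n/p_\theta-n/p$. So
\eqref{basic} implies $p_\theta\leq p$, with equality exactly when $s=s_\theta$.

\medskip

\noindent{\bf Proof of Theorem \ref{B}.} (Sufficiency) Put
$$
c_j=2^{js}\|\triangle_ju\|_p,\qquad
a_j=2^{js_0}\|\triangle_ju\|_{p_0},\qquad
b_j=2^{js_1}\|\triangle_ju\|_{p_1},
$$
and $\delta=\alpha_1-\alpha_0$. For every $t\in[0,1]$ with $p_t\leq p$, Lemma
\ref{bern} and H\"older's inequality give
\begin{align}\label{block}
c_j\lesssim2^{j(\alpha+n/p_t)}\|\triangle_ju\|_{p_t}
\leq2^{j(\alpha-\alpha_t)}a_j^{1-t}b_j^{t}
=2^{j(\theta-t)\delta}a_j^{1-t}b_j^{t}.
\end{align}
Under (A), take $t=\theta$. Then \eqref{GNB} follows from
$\ell^{q_\theta}\subset\ell^q$ and H\"older's inequality for sequences.

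Under (B), we have $p_t\leq p$ for all $t$ near $\theta$, because either
$p_\theta<p$ or $p_t$ does not depend on $t$. So we may take
$t=\theta\mp\varepsilon$, where $|\varepsilon|$ is small and
$\varepsilon\delta>0$. With $U=\sup_ja_j$ and $V=\sup_jb_j$, this gives
$$
c_j\lesssim\min\big(2^{j\varepsilon\delta}\,U^{1-\theta+\varepsilon}V^{\theta-\varepsilon},\
2^{-j\varepsilon\delta}\,U^{1-\theta-\varepsilon}V^{\theta+\varepsilon}\big).
$$
By Lemma \ref{sum}, $\|(c_j)\|_{\ell^q}\lesssim U^{1-\theta}V^\theta$, which
implies \eqref{GNB}.

\medskip

(Necessity) Let $\lambda,\gamma\in\mathbb R$, let $J$ be a nonempty finite set of
integers $j$ satisfying $(1+\lambda)j\geq0$, and put
\begin{align}\label{test}
u(x)=\sum_{j\in J}2^{-\gamma j}\,e^{i2^jx_1}\,h(2^{-\lambda j}x).
\end{align}
The spectrum of the $j$-th term lies within distance
$2^{-\lambda j}/4\leq2^j/4$ of the point $(2^j,0,\dots,0)$. By \eqref{plateau},
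$\triangle_ju$ is this term for $j\in J$ and vanishes for $j\notin J$. Hence, for
all $\sigma\in\mathbb R$ and $0<r,\rho\leq\infty$,
\begin{align}\label{norm}
\|u\|_{\dot B^\sigma_{r,\rho}}
=\|h\|_r\,\big\|\big(2^{j(\sigma+\lambda n/r-\gamma)}\big)_{j\in J}\big\|_{\ell^\rho}.
\end{align}
Assume \eqref{GNB}. For $J=\{j\}$ and $\gamma=0$ it reads
$$
2^{j(s+\lambda n/p)}\lesssim2^{j(s_\theta+\lambda n/p_\theta)}.
$$
Taking $\lambda=-1$ and $j\to\pm\infty$, we get $\alpha=\alpha_\theta$. Taking
$\lambda=0$ and $j\to+\infty$, we get $s\leq s_\theta$.

It remains to derive (A) when (B) fails. Consider the points
$$
P=(n/p,s),\qquad P_0=(n/p_0,s_0),\qquad P_1=(n/p_1,s_1),
$$
omitting $P_1$ if $\theta=0$ and $P_0$ if $\theta=1$. They lie on a line
$\{(y,\sigma):\sigma+\lambda y=\gamma\}$. Indeed, if $\theta\in\{0,1\}$ or
$\alpha_0=\alpha_1$, they lie on $\sigma-y=\alpha$. Otherwise $s=s_\theta$,
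$p=p_\theta$ and $p_0\neq p_1$, so $P$ belongs to the non-vertical segment
$P_0P_1$. Use these $\lambda,\gamma$ in \eqref{test}, with $J=\{1,\dots,N\}$ if
$\lambda\geq-1$ and $J=\{-N,\dots,-1\}$ if $\lambda<-1$. At each of the points,
all entries of the sequence in \eqref{norm} equal $1$. So \eqref{GNB} becomes
$N^{1/q}\lesssim N^{1/q_\theta}$, and $N\to\infty$ gives (A). \hfill$\Box$

\medskip

This proves Theorem \ref{B1} as well. For Theorem \ref{F} we apply Lemma
\ref{sum} at each point $x$. In the case $s=s_\theta$ this is Oru's argument
\cite{Oru,BM}. In the case $s<s_\theta$ it is the device by which Johnsen and
Sickel \cite{JS} prove the Sobolev embedding.

\medskip

\noindent{\bf Proof of Theorem \ref{F}.} (Sufficiency) Put
$$
c_j(x)=2^{js}|\triangle_ju(x)|,\qquad G(x)=\|(c_j(x))_j\|_{\ell^q},\qquad
g_i(x)=\|(2^{js_i}\triangle_ju(x))_j\|_{\ell^{q_i}},
$$
and $g=g_0^{1-\theta}g_1^\theta$. By H\"older's inequality, $M=\|g\|_{p_\theta}$
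is at most the right hand side of \eqref{GNF}. We show that $\|G\|_p\lesssim M$.

Let $s=s_\theta$, so that $p=p_\theta$. It is enough to prove $G\lesssim g$ almost
everywhere. Under (A) this is H\"older's inequality for sequences. Under (C) we
may assume $s_0<s<s_1$ by symmetry, and we apply Lemma \ref{sum} to
$c_j\leq\min(2^{j(s-s_0)}g_0,\,2^{-j(s_1-s)}g_1)$.

Let $s<s_\theta$. We have $|\triangle_ju|\leq2^{-js_\theta}g$, and therefore
$\|\triangle_ju\|_\infty\lesssim2^{-j\alpha}M$ by Lemma \ref{bern}. Thus
$$
c_j(x)\lesssim\min\big(2^{jn/p}M,\ 2^{-j(n/p_\theta-n/p)}g(x)\big).
$$
Lemma \ref{sum} gives $G\lesssim M^{1-p_\theta/p}g^{p_\theta/p}$, and so
$\|G\|_p\lesssim M$.

\medskip

(Necessity) If $J$ has one element or $\lambda=0$, the functions
$|\triangle_ju|$ arising from \eqref{test} are constant multiples of a single
function. Then \eqref{norm} is also the value of
$\|u\|_{\dot F^\sigma_{r,\rho}}$, and \eqref{basic} follows as before. If (C)
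fails, the points considered above lie on the horizontal line $\sigma=s$. So
$\lambda=0$, $\gamma=s$ and $J=\{1,\dots,N\}$ give (A). \hfill$\Box$

\section{Corollaries of the GN inequalities}

For $1<p<\infty$, the Littlewood-Paley theorem states that the Riesz potential
space $\dot H^s_p$ coincides with $\dot F^s_{p,2}$, with equivalent norms
\cite[Chapter 5]{Tr}. Condition (A) holds when $q=q_0=q_1=2$. Hence Theorem
\ref{F} yields the following, which for $s_0=0$ is \cite[Corollary 1.5]{HMOW}.

\begin{cor}
Let $1<p,p_0,p_1<\infty$, $s,s_0,s_1\in\mathbb R$ and $0\leq\theta\leq1$. Then
$\|u\|_{\dot H^s_p}\lesssim
\|u\|_{\dot H^{s_0}_{p_0}}^{1-\theta}\|u\|_{\dot H^{s_1}_{p_1}}^\theta$
holds if and only if \eqref{basic} does.
\end{cor}

The nonhomogeneous spaces $B^s_{p,q}$ and $F^s_{p,q}$ are obtained on replacing
$\triangle_0$ by $\mathscr F^{-1}\psi\mathscr F$, and $\triangle_j$ by $0$ for
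$j<0$. The sufficiency proofs use only that $\triangle_ju$ has spectrum in
$\{|\xi|\leq2^{j+1}\}$, so they apply without change. This gives the next
statement, which contains \cite[Theorem 4.1]{HMOW}.

\begin{cor}
The conditions in Theorems \ref{B}--\ref{F} are sufficient for the corresponding
inequalities in the nonhomogeneous spaces.
\end{cor}

\end{document}
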